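\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=false,pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Int}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sI}{\mathsf{I}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tor}{Tor}
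\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{The Torsion of Configuration Spaces of Graphs of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that for all $q$ and $w$ a single integer annihilates the torsion in the $q$-th homology
  of the ordered and unordered configuration spaces of any number of particles in any graph of
  treewidth at most $w$.
  For a fixed number of particles this comes from a Noetherian property, which holds for
  configuration spaces although the categorical graph minor conjecture fails already in treewidth
  two.
  To pass to all numbers of particles we show, for arbitrary graphs, that the torsion in degree $q$
  is controlled by a number of particles depending only on $q$.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a finite graph, possibly with loops and parallel edges, and let $\Conf_n(G)$ be the space
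of injective maps $\{1,\ldots,n\}\to G$.
For a tuple $\nu=(n_1,\ldots,n_r)$ of natural numbers with sum $|\nu|=n$ we put
\[ \Conf_\nu(G) = \Conf_n(G)/(\Sigma_{n_1}\times\cdots\times\Sigma_{n_r}). \]
This is the space of configurations of $n$ particles of $r$ colors.
The tuple $(1,\ldots,1)$ gives the ordered configuration space and $(n)$ gives the unordered one.
Our subject is the torsion in the integral homology of these spaces.

\vspace{1ex}
Chettih and Lütgehetmann \cite{CL} proved that ordered configuration spaces of trees with loops have
torsion-free homology, and conjectured the same for all graphs.
In the unordered case, Ko and Park \cite{KP} found $2$-torsion in the first homology for non-planar
graphs, and An \cite{An} recently found torsion of every order.
This raises the question of how large the torsion can be in a \emph{fixed} homological degree.

Miyata, Proudfoot and Ramos \cite{MPR} announced a bound for unordered configurations which depends
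only on the degree.
It was deduced from a categorical form of the graph minor theorem, in whose proof a gap was later
found.
Ai and Shi \cite{AS} have now shown that this categorical statement is false.
It fails for graphs of treewidth two, and the wheels, which have treewidth three, carry a cyclic
module with unbounded torsion.
What is known is a bound for graphs of bounded first Betti number \cite{PR,MR}, and finite generation
results for cographs \cite{KR,MNR}.

For ordered configurations there is a second difficulty.
The unordered homology of a fixed graph is finitely generated over a polynomial ring \cite{ADK20}, so
its torsion is bounded as the number of particles grows.
In the ordered case the corresponding algebra is not Noetherian \cite{Waw,HKW}.
Hainaut, Knudsen and Wawrykow \cite{HKW} estimate the growth of the order of the $p$-torsion, but
their estimate restricts neither the primes nor the exponents, even for a single graph.

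Our main theorem is uniform in the graph and in the number of particles.

\begin{definition}
  A graph has \emph{treewidth at most $w$} if it can be built from graphs with at most $w+1$ vertices
  by gluing along complete subgraphs and deleting edges.
\end{definition}

\begin{thmA}\label{thm:main}
  For all $q,w\ge0$ there is a positive integer $N$ which annihilates the torsion subgroup of
  $H_q(\Conf_\nu(G);\Int)$ for every graph $G$ of treewidth at most $w$ and every $\nu$.
\end{thmA}

By the grid theorem \cite{RS5}, this covers every minor-closed class of graphs which does not contain
all planar graphs.
Since the homological dimension of $\Conf_n(G)$ is bounded in terms of $G$ \cite{Swi}, it also
follows that \emph{every} graph $G$ has an integer $N_G\ge 1$ such that $H_*(\Conf_n(G);\Int[1/N_G])$
is free for all $n$.
So the conjecture of \cite{CL} holds for each graph after inverting finitely many primes.
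We do not address the question of when one can take $N_G=1$.

The proof has two independent parts.
The first one fixes the particles and varies the graph.

\begin{definition}\label{def:model}
  Let $G$ and $G'$ be graphs with oriented edges.
  A \emph{model} $\beta\colon G\to G'$ assigns a tree $\beta(v)\subset G'$ to each vertex $v$ and an
  edge $\beta(f)$ of $G'$ to each edge $f$.
  The trees must be pairwise disjoint, the edges $\beta(f)$ must be distinct and lie in none of the
  trees, and the tail and head of $\beta(f)$ must lie in the trees of the tail and head of $f$.

  Models compose by substitution.
  Let $\cG_w$ be the resulting category of non-empty oriented graphs of treewidth at most $w$ without
  isolated vertices.
  A \emph{$\cG_w$-module} is a functor from $\cG_w$ to abelian groups.
  It is \emph{Noetherian} if each of its submodules is generated by finitely many elements.
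\end{definition}

\begin{thmA}\label{thm:noetherian}
  For all $q$, $w$ and $\nu$ the $\cG_w$-module $G\mapsto H_q(\Conf_\nu(G);\Int)$ is Noetherian.
\end{thmA}

The Noetherian theorem of \cite{AS} applies to modules on which a model acts only through its map on
edges.
Homology of configuration spaces is not of this kind, because particles travel through the trees
$\beta(v)$.
We instead filter the chain complex along a branch decomposition, so that the terms created in these
trees are of lower order.
The leading term method is that of Sam and Snowden \cite{SS}, used for trees by Barter \cite{Bar} and
for graphs in \cite{PR}.
The well-quasi-ordering argument follows Robertson and Seymour \cite{RS4} in the form given by Geelen,
Gerards and Whittle \cite{GGW}.

The second part concerns the number of particles and needs no assumption on the treewidth.

\begin{thmA}\label{thm:particles}
  For every $q$ there is a number $c(q)$ with the following property.
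  Let $\cC$ be a class of graphs closed under taking minors and attaching leaves.
  Suppose that $N$ annihilates the torsion of $H_j(\Conf_\nu(G);\Int)$ for all $G\in\cC$, all $j\le q$
  and all $\nu$ with $|\nu|\le c(q)$.
  Then it does so for all $G\in\cC$, all $j\le q$ and all $\nu$.
\end{thmA}

Here we use the sinks of \cite{CL}.
Attaching a sink to every essential vertex preserves the homology as a direct summand, and makes it a
module over a commutative ring.
After splitting off the contributions of smaller graphs, we bound the Castelnuovo--Mumford regularity
of what remains by a variant of the approximation method of Derksen and Sidman \cite{DS}.

We have not been able to remove the hypothesis on the treewidth from Theorem~\ref{thm:main}, so the
following statement, whose unordered case goes back to \cite{MPR}, is not proved here.

\begin{conj}\label{conj:all}
  The integer $N$ in Theorem~\ref{thm:main} can be chosen independently of $w$.
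\end{conj}

Theorem~\ref{thm:particles} reduces this conjecture to the case of a fixed number of particles.

Section~\ref{sec:models} sets up the chain complexes, with and without sinks.
Theorem~\ref{thm:noetherian} is proved in Section~\ref{sec:treewidth}.
Section~\ref{sec:general} contains the proof of Theorem~\ref{thm:particles} and ends with the
deduction of Theorem~\ref{thm:main}.

\section{Minor and sink constructions}\label{sec:models}

\subsection{A combinatorial model}
Fix $r$, let $U=\Int^r$ and let $T$ be the tensor algebra of $U$.
We grade by \emph{weight}, with $U$ in weight one, and more finely by multidegree in $\Int^r$.
We write $X(-m)$ for $X$ with weights raised by $m$, and $X[j]$ for $X$ with homological degrees
raised by $j$.
All shifts in this paper have $m,j\ge0$.

Let $G$ be an oriented graph without isolated vertices and with edge set $E(G)$.
For a vertex $v$ let $H(v)$ be the set of half-edges at $v$, and let $\Delta_v\subset\Int^{H(v)}$ be
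the subgroup of vectors with coordinate sum zero.
A monomial of $T^{\otimes E(G)}$ places a word on each edge.
For $u\in U$ and a half-edge $h$, let $u_h$ be the operator which adds the letter $u$ to the word on
the edge of $h$, at the end given by $h$.
Define
\[
  C(G) = T^{\otimes E(G)}\otimes\bigotimes_v\bigl(\Int\oplus (U\otimes\Delta_v)[1]\bigr),
  \qquad \partial\Bigl(u\otimes\sum_h c_h h\Bigr)=\sum_h c_h u_h .
\]

\begin{prop}\label{prop:swiatkowski}
  The part of $C(G)$ of multidegree $\nu$ computes $H_*(\Conf_\nu(G);\Int)$.
\end{prop}

For $\nu=(1,\ldots,1)$ this is the reduced form of the ordered {\'S}wi\k{a}tkowski complex, see
\cite{Swi}, \cite[Section 2]{CL}, \cite{ADK19} and \cite[Section 3]{HKW}.
It is a quasi-isomorphic subcomplex of the cellular chains of an equivariant deformation retract of
$\Conf_n(G)$.
Both complexes consist of free $\Int\Sigma_n$-modules, so the general case follows by taking
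coinvariants.

\subsection{Maps induced by models}
Put $\Delta(G)=\bigoplus_v\Delta_v$, and let $\beta\colon G\to G'$ be a model.
For $\xi\in\Delta(G)$ there is a unique $\beta_*\xi\in\Delta(G')$ such that
\begin{itemize}
  \item its coefficient at $\beta(h)$ is the coefficient of $\xi$ at $h$, for each half-edge $h$ of $G$,
  \item its coefficients at the two halves of an edge in a tree $\beta(v)$ are opposite, and
  \item all its other coefficients vanish.
\end{itemize}
Indeed, a $0$-chain of total weight zero on a tree is the boundary of exactly one $1$-chain.
By uniqueness this construction is functorial, so we get a $\cG_w$-module
\[ \Phi(G)=\Delta(G)\oplus\Int^{E(G)}. \]

The model also induces a map $C(G)\to C(G')$, which applies $\beta_*$ to each factor $\Delta_v$ and
moves the word on $f$ to $\beta(f)$.
It is well defined because the trees are disjoint.
It is a chain map because the edges of the trees carry the empty word, so that the contributions of
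their two halves to the differential cancel.
This is the usual functoriality for minors \cite{ADK19,MPR}, and it defines the module in
Theorem~\ref{thm:noetherian}.

\begin{lem}\label{lem:subquotient}
  In each homological degree and multidegree $\nu$, the $\cG_w$-module $C$ is a subquotient of a
  finite direct sum of copies of $\Phi^{\otimes|\nu|}$.
\end{lem}
\begin{proof}
  By taking coinvariants we may assume that $\nu=(1,\ldots,1)$.
  Decompose according to the set $I$ of particles at vertices, with complement $J$.
  The corresponding summand is the tensor product of two modules.
  The first is the submodule of $\Delta^{\otimes I}$ in which all the vertices are distinct.
  The second is free on the arrangements of $J$ into words on the edges.
  It is a quotient of a sum of copies of $(\Int^{E})^{\otimes J}$, one for each linear order of $J$.
\end{proof}

\subsection{Attaching sinks}
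Assume now that $G$ has no vertices of valence two, and let $V$ be its set of \emph{essential}
vertices, those of valence at least three.
Let $B=\Sym(U\otimes\Int^V)$, and write $a_v(u)$ for the linear form $u\otimes v$.
Define
\[
  K(G) = B\otimes T^{\otimes E(G)}\otimes
  \bigotimes_{v\in V}\bigl(\Int\oplus (U\otimes\Int^{H(v)})[1]\bigr),
  \qquad \partial(u\otimes h)=u_h-a_v(u)
\]
for $h\in H(v)$.
One should picture a sink joined to each $v\in V$ by a new edge, with $a_v(u)$ adding a particle to
this sink.

For $A\subset V$ let $G_A$ be the graph in which each $v\in A$ is replaced by one univalent vertex for
each of its half-edges.

\begin{prop}\label{prop:sinks}
  As a graded complex of abelian groups, $K(G)$ is homotopy equivalent to $C(G)\oplus K'$, where $K'$
  is a direct summand of a direct sum of shifts of the complexes $C(G_A)$ with $A\subset V$.
\end{prop}
\begin{proof}
  For $v\in V$ let $R_v=T^{\otimes H(v)}$ and $S=\Sym(U)$.
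  Consider the following two-term complexes of free right $R_v$-modules, with the differentials given
  above:
  \[
    M_v=\bigl[U\otimes\Delta_v\otimes R_v\to R_v\bigr]
    \ \subset\
    M_v^+=\bigl[S\otimes U\otimes\Int^{H(v)}\otimes R_v\to S\otimes R_v\bigr].
  \]
  Tensoring $\bigotimes_v M_v$ with $T^{\otimes E(G)}$ over $\bigotimes_v R_v$ gives $C(G)$, and doing
  the same with the $M_v^+$ gives $K(G)$.
  Replacing $M_v$ by $R_v$ for all $v\in A$ gives $C(G_A)$.

  We have $H_0(M_v^+)=S$.
  The complex $M_v$ is that of a star with at least three leaves, whose configuration spaces are
  connected.
  Hence $H_0(M_v)\to H_0(M_v^+)$ is an isomorphism.
  The quotient $M_v^+/M_v$ is therefore a two-term complex of free modules with $H_0=0$, so its first
  homology $P_v$ is projective.
  Moreover $H_1(M_v^+)\to P_v$ is surjective.
  A section gives a quasi-isomorphism $M_v\oplus P_v[1]\to M_v^+$, which is a homotopy equivalence
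  because all terms are projective.
  Now take the tensor product over all $v$ and expand.
\end{proof}

\section{Fixed numbers of particles in graphs of bounded treewidth}\label{sec:treewidth}
By Lemma~\ref{lem:subquotient}, the essential step towards Theorem~\ref{thm:noetherian} is the
following.

\begin{prop}\label{prop:tensor}
  The $\cG_w$-module $\Phi^{\otimes n}$ is Noetherian for all $w$ and $n$.
\end{prop}

\subsection{Linked decompositions}
A \emph{decomposition} of $G$ is a rooted tree whose leaves are the edges of $G$, and in which every
other node $x$ has a left child $l(x)$ and a right child $r(x)$.
Let $G_x$ be the subgraph formed by the leaves below $x$.
Let $\partial x$ be the set of vertices of $G_x$ which meet an edge outside $G_x$.
We call $|\partial x|$ the \emph{width} of $x$.
An ancestor $y$ of $x$ is \emph{linked} to $x$ if both have the same width and no node between them
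has smaller width.

A graph of treewidth at most $w$ has branch-width at most $w+1$ \cite{RS10}, and it has a linked
branch decomposition of the same width \cite[Theorem 2.1]{GGW}.
Together with Menger's theorem this says that every $G\in\cG_w$ has a decomposition with all widths at
most $w+1$ and the following property:
if $y$ is linked to $x$, then $\partial x$ is joined to $\partial y$ by $|\partial x|$ disjoint paths
whose edges lie in $G_y$ but not in $G_x$.

Order the sets $\partial x$, starting at the root.
If $x$ has a linked proper ancestor, transport the order from the nearest one along such a system of
paths, and otherwise choose any order.
By concatenating paths we see that
\begin{equation}\label{eq:linked}
  \parbox{0.84\textwidth}{whenever $y$ is linked to $x$, the disjoint paths can be chosen to join the
  $j$-th vertex of $\partial x$ to the $j$-th vertex of $\partial y$ for each $j$.}
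\end{equation}
From now on decompositions are assumed to have these properties and to carry these orders.

We will use the lemma on trees of \cite{RS4} in the following form.

\begin{lem}[{\cite[Lemma 3.2]{GGW}}]\label{lem:trees}
  Consider infinitely many finite rooted binary trees whose nodes have widths in a fixed finite set of
  integers.
  Let $\preceq$ be a quasi-order on their nodes without infinite strictly descending sequences, such
  that $x\preceq y$ whenever $y$ is an ancestor linked to $x$.
  If the leaves are well-quasi-ordered and the roots are not, then there is an infinite antichain
  $x_0,x_1,\ldots$ of non-leaves with $l(x_0)\preceq l(x_1)\preceq\cdots$ and
  $r(x_0)\preceq r(x_1)\preceq\cdots$.
\end{lem}

\subsection{A filtration compatible with models}
The subgroups $\Phi(G_x)\subset\Phi(G)$ are nested in the same way as the nodes.
For a leaf $x$ put $\gr_x=\Phi(G_x)$, which has rank one, or rank two in the case of a loop.
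For the other nodes put
\[
  \gr_x=\Phi(G_x)\big/\bigl(\Phi(G_{l(x)})\oplus\Phi(G_{r(x)})\bigr)
  \cong\Int^{\partial l(x)\cap\partial r(x)}.
\]
The isomorphism records, at each vertex shared by the two children, the sum of the coefficients of the
half-edges belonging to $G_{l(x)}$.

A \emph{decorated graph} is a graph in $\cG_w$ together with a decomposition and a tuple
$(p_1,\ldots,p_n)$ of nodes.
The \emph{label} of a node $x$ consists of the set $\{i \mid p_i=x\}$ and the following data.
For a leaf, we record the isomorphism type of the oriented graph $G_x$ with its ordered subset
$\partial x$.
For any other node, we record the sizes of the ordered sets $\partial x$, $\partial l(x)$ and
$\partial r(x)$ and all coincidences between their elements.
There are finitely many labels, and the label of $x$ determines a basis of $\gr_x$.
In particular, we can identify $\gr_x$ with $\gr_y$ whenever $x$ and $y$ have the same label.

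\begin{definition}
  Let $x$ and $y$ be nodes of the same width in decorated graphs $G$ and $G'$.
  An \emph{embedding} of $x$ into $y$ consists of a model $\beta\colon G_x\to G'_y$ and a
  label-preserving map $\iota$ from the subtree rooted at $x$ to the subtree rooted at $y$, such that
  \begin{enumerate}
    \item for each $j$, the $j$-th vertex of $\partial y$ lies in the tree which $\beta$ assigns to
      the $j$-th vertex of $\partial x$;
    \item for each non-leaf $p$, the node $\iota(l(p))$ lies in the subtree rooted at $l(\iota(p))$,
      and likewise for $r$;
    \item for each node $p$ we have $\beta_*\Phi(G_p)\subset\Phi(G'_{\iota(p)})$, and the induced map
      $\gr_p\to\gr_{\iota(p)}$ is the identity.
  \end{enumerate}
  We write $x\preceq y$ if an embedding exists.
\end{definition}

By (2) and (3) the induced map on $\gr_p$ is defined.
Embeddings compose, so $\preceq$ is a quasi-order.

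\begin{lem}\label{lem:wqo}
  The roots of decorated graphs are well-quasi-ordered by $\preceq$.
\end{lem}
\begin{proof}
  We first construct embeddings in three situations.

  (a) Let $y$ be an ancestor linked to $x$.
  Let $\iota$ be the inclusion, and let $\beta$ be the inclusion of $G_x$, except that the vertices of
  $\partial x$ are assigned the paths of \eqref{eq:linked}.
  These paths meet $G_x$ only in their initial vertices, so $\beta$ is a model.
  The map $\beta_*$ is the inclusion, and hence $x\preceq y$.

  (b) If $x$ and $y$ are leaves with the same label, then clearly $x\preceq y$.

  (c) Let $x$ and $y$ be non-leaves with the same label, and suppose that we have embeddings
  $(\beta_l,\iota_l)$ of $l(x)$ into $l(y)$ and $(\beta_r,\iota_r)$ of $r(x)$ into $r(y)$.
  The graphs $G'_{l(y)}$ and $G'_{r(y)}$ meet in $\partial l(y)\cap\partial r(y)$, and the label
  matches the vertices $v'$ of this set with the vertices $v$ of $\partial l(x)\cap\partial r(x)$.
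  By (1), the trees $\beta_l(v)$ and $\beta_r(v)$ meet exactly in $v'$, and there are no other
  intersections between the two models.
  Their union $\beta$ is therefore a model satisfying (1).
  Extend $\iota_l$ and $\iota_r$ by $\iota(x)=y$.
  Conditions (2) and (3) then only need to be checked for the map $\gr_x\to\gr_y$.

  Let $\xi\in\Delta(G_x)$ and sum the coefficients of $\beta_*\xi$ over all half-edges of $G'_{l(y)}$
  at vertices of $\beta_l(v)$.
  The edges of the tree cancel, which leaves the coordinate of $\xi$ at $v$ in $\gr_x$.
  On the other hand, each vertex of $\beta_l(v)$ other than $v'$ contributes zero, so the sum is also
  the coordinate of $\beta_*\xi$ at $v'$ in $\gr_y$.
  Thus $x\preceq y$.

  The map $\iota$ of an embedding is injective.
  By (b) and (c), nodes with isomorphic labeled subtrees are equivalent, so there are finitely many
  equivalence classes with a subtree of any given size.
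  Hence there are no infinite strictly descending sequences, and the leaves are well-quasi-ordered.
  If the roots were not, then by (a) we could apply Lemma~\ref{lem:trees}.
  Two nodes of the resulting antichain would have the same label, contradicting (c).
\end{proof}

\subsection{Leading terms}
\begin{proof}[Proof of Proposition~\ref{prop:tensor}]
  Order the nodes of a decomposition linearly, so that for each node its left subtree comes first,
  then its right subtree, and then the node itself.
  The subgroups $\sum_{p'\le p}\Phi(G_{p'})$ form a filtration of $\Phi(G)$ with free quotients
  $\gr_p$.
  Therefore $\Phi(G)^{\otimes n}$ has a filtration indexed by $n$-tuples of nodes in lexicographic
  order, with quotients $\gr_{p_1}\otimes\cdots\otimes\gr_{p_n}$.
  Each non-zero element has a \emph{leading tuple} $(p_1,\ldots,p_n)$ and a \emph{leading coefficient}
  in the corresponding quotient.

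  Let $(\beta,\iota)$ be an embedding of the root of $G$ into the root of $G'$.
  By (2), the map $\iota$ is strictly increasing.
  By (3), it follows that $\beta_*$ sends an element with leading tuple $(p_i)$ to an element with
  leading tuple $(\iota(p_i))$ and the same leading coefficient.

  Suppose that a submodule $M\subset\Phi^{\otimes n}$ is not finitely generated.
  Recursively choose graphs $G_k$ with decompositions and elements $z_k\in M(G_k)$, such that $z_k$ is
  not in the submodule generated by $z_1,\ldots,z_{k-1}$.
  Among all such elements of $M(G_k)$, take $z_k$ with the smallest leading tuple, and decorate $G_k$
  with this tuple.
  By Lemma~\ref{lem:wqo} there is an infinite subsequence whose roots are ascending.
  Embeddings preserve labels, so they match the distinguished tuples.
  Along the subsequence, the leading coefficients thus lie in one fixed finitely generated abelian
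  group, and the leading coefficient of some $z_k$ is an integer combination of the earlier ones.

  Subtract from $z_k$ the same combination of the images of the earlier elements.
  The result lies in $M(G_k)$, is still not generated by $z_1,\ldots,z_{k-1}$, and has a smaller
  leading tuple.
  This contradicts the choice of $z_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noetherian}]
  Finite direct sums and subquotients of Noetherian modules are Noetherian.
  So the theorem follows from Proposition~\ref{prop:swiatkowski}, Lemma~\ref{lem:subquotient} and
  Proposition~\ref{prop:tensor}.
\end{proof}

\section{Arbitrary numbers of particles in general finite graphs}\label{sec:general}
The complex $K(G)$ is linear over the polynomial ring $B$, but it is not finitely generated, because
edges carry words of any length.
We will split it into shifts of finitely generated complexes, and bound the regularity of their
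homology independently of $G$ and $U$.

\subsection{Splitting the complex along edges}
A \emph{cube} $Q$ on a finite set $V$ consists of graded free $B$-modules $Q(J)$ for $J\subset V$ and
commuting maps $\delta_v\colon Q(J)\to Q(J-v)$ for $v\in J$.
Its total complex is $\Tot Q=\bigoplus_J Q(J)[|J|]$, with differential $\sum\pm\delta_v$.
The \emph{product} of two cubes is
\[ (Q*Q')(J)=\bigoplus_{J=J_1\sqcup J_2}Q(J_1)\otimes_B Q'(J_2), \]
where $\delta_v$ acts on the factor whose index contains $v$.
The product encodes the rule that a vertex is used by at most one particle at a time.

The following cubes have the entry $B$ at the listed subsets, zero elsewhere, and identity maps
between non-zero entries:
\[
  \one\colon\ \varnothing; \qquad
  \sL_v\colon\ \varnothing,\{v\}; \qquad
  \sD_v\colon\ \{v\}; \qquad
  \sP_{st}\colon\ \varnothing,\{s\},\{t\}.
\]
The cube $\one$ is the unit of the product.
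We call $\sL_v$ and $\sD_v$ the \emph{blocking factors} at $v$, and write $\sI_v$ for either of them.
For $s\ne t$ put $z=a_t-a_s$, and let $\sE_{st}$ be the cube whose non-zero entries are
\[
  \sE_{st}(\varnothing)=B\otimes(\Int\oplus U),\qquad
  \sE_{st}(\{s\})=\sE_{st}(\{t\})=B\otimes U,
\]
with $\delta_s(u)=u$ and $\delta_t(u)=u-z(u)$.
There is an exact sequence
\begin{equation}\label{eq:E}
  0\to\one\to\sE_{st}\to U\otimes\sP_{st}\to0,
\end{equation}
which splits modulo the ideal $B_+$ of elements of positive weight.

\begin{definition}
  A \emph{marked graph} $\Gamma$ is a graph without loops in which each edge is marked $\sE$ or $\sP$.
  We write $X(\Gamma)$ for the total complex of the product of the corresponding cubes $\sE_{st}$ and
  $\sP_{st}$, one for each edge.
\end{definition}

The complex $X(\Gamma)$ is defined over the polynomial subring $B_\Gamma\subset B$ generated by the
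forms $z(u)$ of the edges marked $\sE$.
If $\Gamma'\subset\Gamma$, then $B_\Gamma$ and $B$ are polynomial rings over $B_{\Gamma'}$.
We extend scalars along these inclusions without further mention.
This does not affect regularity, and on the underlying abelian groups it only takes direct sums of
weight shifts.

\begin{lem}\label{lem:blocking}
  \begin{enumerate}
    \item The total complex of a product of the edge cubes of $\Gamma$ with one or more blocking
      factors is homotopy equivalent to a finite direct sum of complexes $X(\Gamma')(-m)[j]$ with
      $\Gamma'\subset\Gamma$ and $j\ge1$.
    \item If $G$ has no vertices of valence two, then $K(G)$ is homotopy equivalent to a direct sum of
      shifts of complexes $X(\Gamma)$, where $\Gamma\subset G$ and all edges are marked $\sE$.
    \item Let all edges of $\Gamma$ be marked $\sE$, and let $\Gamma^+$ be obtained by attaching three
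      leaves to each vertex. Then $X(\Gamma)$ is a direct summand of $K(\Gamma^+)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  For a cube $Q$ and a vertex $v$, let $Q^0$ and $Q^1$ be the faces formed by the entries with
  $v\notin J$ and $v\in J$.
  They are cubes on $V-v$, and
  \begin{equation}\label{eq:faces}
    \Tot(\sL_v*Q)\simeq\Tot(Q^1)[1],\qquad \Tot(\sD_v*Q)\cong\Tot(Q^0)[1].
  \end{equation}
  In the first formula we have cancelled two copies of $Q^0$ along the identity map of $\sL_v$.
  The faces of a product are $(Q*Q')^0=Q^0*Q'^0$ and $(Q*Q')^1=Q^1*Q'^0\oplus Q^0*Q'^1$.
  The faces of the edge cubes at $s$ are
  \begin{equation}\label{eq:edgefaces}
    \sE_{st}^0\cong\one\oplus U\otimes\sL_t,\quad \sE_{st}^1=U\otimes\one,\quad
    \sP_{st}^0=\sL_t,\quad \sP_{st}^1=\one,
  \end{equation}
  and symmetrically at $t$.
  So a blocking factor at $v$ can be traded for a homological shift, the deletion of $v$, and possibly
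  new blocking factors at other vertices.
  Repeating this proves (1).

  The complex $K(G)$ is the total complex of a product with one cube for each edge.
  For an edge with distinct essential ends $s$ and $t$, this cube has the entries $B\otimes T$,
  $B\otimes U\otimes T$, $B\otimes T\otimes U$ and $B\otimes U\otimes T\otimes U$.
  Its maps are left multiplication by $u-a_s(u)$ and right multiplication by $u-a_t(u)$.
  The module $B\otimes T$ has a basis consisting of
  \[ 1,\qquad u-a_s(u),\qquad (u-a_s(u))\,\tau\,(u'-a_t(u')), \]
  where $u,u'$ run through the letters and $\tau$ through the words.
  This basis splits the cube as
  \[ \sE_{st}\ \oplus\ (U\otimes T\otimes U)\otimes(\sL_s*\sL_t). \]
  In the same way, an edge with exactly one essential end $s$ gives
  $\one\oplus(U\otimes T)\otimes\sL_s$.
  A loop at $s$ gives $\one\oplus(U\otimes T)\otimes\sL_s\oplus(T\otimes U)\otimes\sD_s$, and an edge
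  without essential ends gives $T\otimes\one$.
  Expanding the product proves (3), and together with (1) it proves (2).
\end{proof}

\begin{lem}\label{lem:P}
  \begin{enumerate}
    \item For $m\ge3$, the $m$-th power of $\sP_{st}$ is a direct sum of cubes $\sI_s*\sI_t$.
    \item If a product of cubes contains factors $\sP_{st}$ for more than $2q^2$ different pairs
      $\{s,t\}$, then its total complex has no homology in degrees at most $q$, with any coefficients.
  \end{enumerate}
\end{lem}
\begin{proof}
  (1) The entries of the power $Q$ at $\{s\}$ and $\{t\}$ are free on the two sides of a complete
  bipartite graph $K_{m,m}$.
  The entry at $\{s,t\}$ is free on the edges outside a perfect matching.
  These edges form a connected graph for $m\ge3$, so $Q(\{s,t\})$ surjects onto the fiber product of
  $Q(\{s\})$ and $Q(\{t\})$ over $Q(\varnothing)=B$.
  Any one edge generates a copy of $\sL_s*\sL_t$.
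  Lifts of bases of the kernels of the two maps to $Q(\varnothing)$ generate copies of $\sD_s*\sL_t$
  and $\sL_s*\sD_t$.
  The kernel of the map to the fiber product gives copies of $\sD_s*\sD_t$.

  (2) By \eqref{eq:faces}, a product with blocking factors at $q+1$ different vertices has no homology
  in degrees at most $q$.
  A simple graph with more than $2q^2$ edges contains either $q+1$ disjoint edges or $q+1$ edges at one
  vertex.
  In the first case, filter each of the corresponding factors using
  $0\to\sL_s\to\sP_{st}\to\sD_t\to0$.
  In the second case, the product of $\sP_{st_0},\ldots,\sP_{st_q}$ has the subcube
  $\sL_{t_0}*\cdots*\sL_{t_q}$.
  The quotient is the sum of the products obtained from this one by replacing one factor with $\sD_s$.
  In both cases every graded piece has blocking factors at $q+1$ different vertices.
\end{proof}

The next lemma lets us trade an edge marked $\sE$ for simpler factors.

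\begin{lem}\label{lem:factor}
  For $u_0\in U$, multiplication by $z(u_0)$ on $\sE_{st}$ is a composite
  \[ \sE_{st}\to\sL_s\oplus\sL_t\oplus(U\otimes\sP_{st})\to\sE_{st}, \]
  where the first map preserves weights and the second one raises them by one.
\end{lem}
\begin{proof}
  In all these cubes the maps $\delta$ are injective, so it is enough to give maps between the entries
  at $\varnothing$ which respect the images of $\delta_s$ and of $\delta_t$.
  In $\sE_{st}(\varnothing)$ these images are the kernels of $b+u\mapsto b$ and of
  $b+u\mapsto b+z(u)$, where $b\in B$ and $u\in B\otimes U$.
  Take the maps
  \begin{align*}
    b+u&\mapsto(b+z(u),\,b,\,u),\\
    (b_1,b_2,u)&\mapsto b_1u_0-b_2\bigl(u_0-z(u_0)\bigr)+\bigl(z(u_0)u-z(u)u_0\bigr).
  \end{align*}
  The three terms of the last expression lie in the image of $\delta_s$, in the image of $\delta_t$,
  and in both images, respectively.
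  The composite is $b+u\mapsto z(u_0)(b+u)$.
\end{proof}

\subsection{A criterion for regularity}
In this subsection $B$ is any standard graded polynomial ring over a Noetherian ring $R$.
For a finitely generated graded module $M$, the inequality $\reg M\le\rho$ means that $\Tor_p^B(M,R)$
vanishes in weights greater than $\rho+p$ for all $p$.
Equivalently, the local cohomology $H^p(M)=H^p_{B_+}(M)$ vanishes in weights greater than $\rho-p$ for
all $p$, see \cite{BCV}.
The following is a variant of the approximation theorem of \cite{DS}.

\begin{lem}\label{lem:approx}
  Let $M$ be generated in weights at most $\rho+1$.
  Suppose that for each $\ell$ in a spanning set of the linear forms, multiplication by $\ell$ factors
  as $M\to M_\ell\to M$, where the first map preserves weights and $\reg M_\ell\le\rho$.
  Then $\reg M\le\rho+1$.
\end{lem}
\begin{proof}
  By localization and faithfully flat extension we may assume that $R$ is local with infinite residue
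  field.
  We use induction on the number of variables, the case of no variables being clear.

  Every linear form factors through one module $M'$ with $\reg M'\le\rho$, namely a finite sum of the
  $M_\ell$.
  Choose a linear form $x$ which is part of a basis and avoids all associated primes of $M\oplus M'$
  not containing $B_+$.
  Its kernels on $M$ and $M'$ are then $B_+$-torsion, and $\reg M'/xM'\le\rho$.
  The hypotheses pass to $M/xM$ over $B/xB$, so $\reg M/xM\le\rho+1$ by induction.
  Moreover, $x$ acts by zero on $H^p(M)_n$ for $n>\rho-p$, since the action factors through
  $H^p(M')_n$.
  There are exact sequences
  \begin{gather*}
    H^{p-1}(M/xM)_{n+1}\to H^p(M)_n\xrightarrow{x}H^p(M)_{n+1}\qquad(p\ge1),\\
    H^0(M)_{n-1}\xrightarrow{x}H^0(M)_n\to H^0(M/xM)_n .
  \end{gather*}
  They show that $H^p(M)_n=0$ for all $p\ge0$ and $n>\rho+1-p$.
\end{proof}

Call a module \emph{$\rho$-tame} if it is a direct summand of a finite sum $\bigoplus_k M_k(-m_k)$,
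where each $M_k$ lives in non-negative weights and has regularity at most $\rho$.
If $M$ is generated in weights at most $g$, then a weight-preserving map from $M$ to such a sum only
meets the summands with $m_k\le g$.
Consequently:
\begin{equation}\label{eq:tame}
  \parbox{0.84\textwidth}{if $M$ is generated in weights at most $g$, then every weight-preserving map
  from $M$ to a $\rho$-tame module factors through a module of regularity at most $\rho+g$. If $M$ is
  itself $\rho$-tame, then $\reg M\le\rho+g$.}
\end{equation}

For a bounded complex $Y$ of free $B$-modules we will also use the spectral sequence
$\Tor_p^B(H_j(Y),R)\Rightarrow H_{p+j}(Y/B_+Y)$.
It shows:
\begin{equation}\label{eq:generation}
  \parbox{0.84\textwidth}{$\Tor_0^B(H_q(Y),R)$ vanishes in every weight in which $H_q(Y/B_+Y)$ and all
  $\Tor_p^B(H_{q+1-p}(Y),R)$ with $p\ge2$ vanish.}
\end{equation}

\subsection{Uniform bounds on regularity}
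Parallel edges need special care.
If $s$ and $t$ are both in use, then each edge between them can hold a particle which does not move.
This produces generators of unbounded weight already in degree two, and we have to split them off.

Let $Q$ be the product of the cubes of all edges of $\Gamma$ between $s$ and $t$, and let $m$ be the
number of these edges marked $\sP$.
Let $Q_k\subset Q$ be the sum of the subcubes obtained by replacing all but at most $k$ of the factors
$\sE_{st}$ with $\one$.
By \eqref{eq:E}, the quotient $Q_k/Q_{k-1}$ is a sum of copies of the $(m+k)$-th power of $\sP_{st}$,
generated in weight $k$.

\begin{lem}\label{lem:parallel}
  There is a constant $k_0$, independent of $\Gamma$ and $U$, such that $Q$ is the direct sum of
  $Q_{k_0}$ and weight shifts of cubes $\sI_s*\sI_t$.
\end{lem}

Define the \emph{core} $X^\circ(\Gamma)$ as the total complex of the product of the cubes $Q_{k_0}$,
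over all pairs $\{s,t\}$.
Lemmas~\ref{lem:parallel} and~\ref{lem:blocking}(1) give
\begin{equation}\label{eq:core}
  \parbox{0.84\textwidth}{$X(\Gamma)=X^\circ(\Gamma)\oplus X''$, where $X''$ is, up to homotopy, a
  direct summand of a finite sum of complexes $X(\Gamma')(-m')[j]$ with $\Gamma'\subset\Gamma$ and
  $j\ge1$.}
\end{equation}

\begin{prop}\label{prop:regularity}
  For every $q$ there is a number $\rho_q$ such that the following holds for all marked graphs
  $\Gamma$, all $U$, and $R=\Int$ or any quotient of $\Int$.
  Let $X'=X(\Gamma)\otimes R$ if $q\le1$, and let $X'=X^\circ(\Gamma)\otimes R$ if $q\ge2$.
  Then $H_q(X(\Gamma)\otimes R)$ is $\rho_q$-tame and $\reg H_q(X')\le\rho_q$.
\end{prop}

The logical order is as follows.
The cases $q\le1$ of the proposition do not use Lemma~\ref{lem:parallel}.
The lemma is deduced from them, and it is then used for $q\ge2$.

\begin{proof}[Proof of Proposition~\ref{prop:regularity}]
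  We use induction on $q$ and work over $B=B_\Gamma\otimes R$.
  The word ``bounded'' will mean bounded in terms of $q$ alone.

  \emph{Step 1: $H_q(X')$ is generated in bounded weights.}
  By \eqref{eq:E}, the complex $X'/B_+X'$ is a direct sum indexed by sets $F$ of edges marked $\sE$.
  The summand of $F$ has weight $|F|$.
  It is a sum of copies of the total complex with one factor $\sP$ for each edge which lies in $F$ or
  is marked $\sP$.
  If it has homology in degree $q$, then by Lemma~\ref{lem:P}(2) the edges of $F$ join at most $2q^2$
  pairs of vertices.
  For $q\le1$, each pair is joined by at most two edges of $F$, by Lemma~\ref{lem:P}(1).
  For $q\ge2$, it is joined by at most $k_0$ edges of $F$, by the definition of the core.
  So $H_q(X'/B_+X')$ lives in bounded weights.
  The modules $H_j(X')$ with $j<q$ have bounded regularity by induction, since the core is a summand of
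  $X(\Gamma)$.
  The claim now follows from \eqref{eq:generation}.

  \emph{Step 2: $H_q(X(\Gamma)\otimes R)$ is $\rho$-tame for a bounded $\rho$.}
  By Lemma~\ref{lem:blocking}(1) and induction on $q$, this holds for the $q$-th homology of any
  product of edge cubes with one or more blocking factors.
  We use descending induction on the number $p$ of edges marked $\sP$.
  If $p>4q^2$, then either three of these edges are parallel or they join more than $2q^2$ pairs.
  By Lemma~\ref{lem:P}, in the first case $X(\Gamma)$ is a sum of complexes with blocking factors, and
  in the second case its $q$-th homology is zero.

  Now let $p\le4q^2$.
  The linear forms of $B$ are spanned by the $z(u_0)$, where $u_0\in U$ and $z$ belongs to an edge $f$
  marked $\sE$.
  By Lemma~\ref{lem:factor}, multiplication by $z(u_0)$ on $X(\Gamma)\otimes R$ factors through a sum
  of complexes in which the cube of $f$ is replaced by $\sL_s$, $\sL_t$ or $U\otimes\sP_{st}$.
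  Their $q$-th homology is tame with a bounded constant, in the last case by the induction on $p$.
  So multiplication by $z(u_0)$ on the summand $H_q(X')$ factors through a tame module.
  By Step 1 and \eqref{eq:tame}, it factors through a module of bounded regularity.
  Lemma~\ref{lem:approx} shows that $H_q(X')$ has bounded regularity.
  For $q\ge2$ the complementary summand $H_q(X''\otimes R)$ is tame by \eqref{eq:core} and induction on
  $q$.
  The induction on $p$ has at most $4q^2+1$ steps, so the constant stays bounded.

  \emph{Step 3.}
  For every $\Gamma$, the module $H_q(X')$ is tame by Step 2 and generated in bounded weights by
  Step 1.
  By \eqref{eq:tame} it has bounded regularity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:parallel}]
  Take $k_0=\max(\rho_0,\rho_1,0)+2$ and let $k>k_0$.
  By Lemma~\ref{lem:P}(1), the quotient $Q_k/Q_{k-1}$ is a sum of cubes $(\sI_s*\sI_t)(-k)$.
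  It suffices to lift each of these summands to $Q_k$.
  Such a cube is generated by one element $y$ at $\{s,t\}$, subject only to the relation $\delta_sy=0$
  if $\sI_s=\sD_s$ and the relation $\delta_ty=0$ if $\sI_t=\sD_t$.
  For $\sL_s*\sL_t$ any lift of $y$ will do.

  For the other types, define a complex $Y$ and a degree $j$ as follows.
  If both relations are required, let $Y=\Tot Q$ and $j=1$.
  If only $\delta_ty=0$ is required, let $Y=[Q(\{s,t\})\to Q(\{s\})]$ and $j=0$.
  The remaining case is symmetric.
  Let $Y'\subset Y$ be the subcomplex given by $Q_{k-1}$.
  The boundary of any lift of $y$ is a $j$-cycle of $Y'$ of weight $k$ which bounds in $Y$.
  We can correct the lift by an element of $Y'$ if this cycle already bounds in $Y'$.
  So it suffices to show that the kernel $Z$ of $H_j(Y')\to H_j(Y)$ vanishes in weight $k$.

  The quotient $Y/Y'$ lives in weights at least $k$, and by Lemma~\ref{lem:P}(1) it has homology only
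  in degree $j+1$.
  Hence $Z$ lives in weights at least $k$, the map $H_j(Y')\to H_j(Y)$ is onto, and $H_0(Y')=H_0(Y)$ if
  $j=1$.
  We get an exact sequence
  \[ \Tor_1^B(H_j(Y),\Int)_k\to Z_k\to\Tor_0^B(H_j(Y'),\Int)_k . \]
  The right-hand term vanishes by \eqref{eq:generation}, because $Y'$ is generated in weights less than
  $k$ and $k>\rho_0+2$.
  For $j=1$ the left-hand term vanishes because $k>\rho_1+1$.
  For $j=0$ the complex $Y$ is the total complex of a face of $Q$.
  By \eqref{eq:edgefaces} this face is a sum of weight shifts of $\one$ and of powers of $\sL_t$, so
  $H_0(Y)$ is free and the left-hand term vanishes again.
\end{proof}

\subsection{Bounding the torsion}
\begin{proof}[Proof of Theorem~\ref{thm:particles}]
  Put $c(q)=\max(\rho_0,\ldots,\rho_{q+1})$, and let $\cC$ and $N$ be as in the statement.
  Points, intervals and circles have configuration spaces $\Conf_\nu$ with free homology.
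  By the Künneth theorem, adding or removing such components does not affect whether $N$ annihilates
  the torsion in the given range.
  So let $G\in\cC$ have no such components, and suppress its vertices of valence two.
  Given $\nu=(n_1,\ldots,n_r)$, take $U=\Int^r$.

  By Proposition~\ref{prop:sinks}, the homology of $C(G)$ is a direct summand of that of $K(G)$.
  Apply Lemma~\ref{lem:blocking}(2), and then apply \eqref{eq:core} repeatedly.
  Each repetition raises the homological shift, so in degrees at most $q$ the process ends.
  It shows that the homology of $C(G)$ in these degrees is a direct summand of a direct sum of groups
  $H_j(X^\circ(\Gamma))$, where $j\le q$, the graph $\Gamma$ is a subgraph of $G$, and all its edges are
  marked $\sE$.
  It remains to show that $N$ annihilates the torsion of these groups.

  For $m\ge2$, the submodule of $H_j(X^\circ(\Gamma))$ annihilated by $m$ is the image of the Bockstein
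  map
  \[ H_{j+1}(X^\circ(\Gamma)\otimes\Int/m)\to H_j(X^\circ(\Gamma)), \]
  which is linear over $B_\Gamma$ and preserves weights.
  By Proposition~\ref{prop:regularity}, this submodule is generated in weights at most $c(q)$.
  So it is enough to consider torsion elements of these weights.

  By Lemma~\ref{lem:blocking}(3), the core $X^\circ(\Gamma)$ is a direct summand of $K(\Gamma^+)$.
  By Proposition~\ref{prop:sinks}, its $j$-th homology in weights at most $c(q)$ is therefore a direct
  summand of a sum of groups
  \[ H_{j'}\bigl(\Conf_{\nu'}((\Gamma^+)_A);\Int\bigr)\qquad\text{with $j'\le q$ and $|\nu'|\le c(q)$.} \]
  Up to components which are intervals, the graph $(\Gamma^+)_A$ arises from a subgraph of $G$ by
  attaching leaves, so it lies in $\cC$.
  By assumption $N$ annihilates the torsion of all these groups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We may assume that $w\ge1$, so that the graphs of treewidth at most $w$ form a class closed under
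  taking minors and attaching leaves.
  For fixed $j$ and $\nu$, the torsion subgroups of the groups $H_j(\Conf_\nu(G);\Int)$ form a
  submodule of the $\cG_w$-module in Theorem~\ref{thm:noetherian}.
  This submodule is generated by finitely many torsion elements, and the product of their orders
  annihilates it.

  Entries of $\nu$ equal to zero can be omitted, so there are only finitely many pairs $(j,\nu)$ with
  $j\le q$ and $|\nu|\le c(q)$ to consider.
  Let $N$ be the product of the corresponding annihilators.
  Isolated vertices do not matter, by the Künneth theorem.
  Thus $N$ satisfies the hypothesis of Theorem~\ref{thm:particles}, and it annihilates the torsion of
  $H_q(\Conf_\nu(G);\Int)$ for all $\nu$ and all $G$ of treewidth at most $w$.
\end{proof}

\begin{rem}
  The treewidth enters only in Section~\ref{sec:treewidth}.
  For arbitrary graphs the graph minor theorem still provides models, but we do not know how to make
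  them respect a filtration of $\Phi$.
  If $\Phi^{\otimes n}$ were Noetherian on the category of all graphs for every $n$, then the proof
  above would give Conjecture~\ref{conj:all}.
\end{rem}

\end{document}
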